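\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lN}{\underline{N}}
\newcommand{\uN}{\overline{N}}

\begin{document}

\title{Optimal dynamic screening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textsc{Abstract}:
\begin{quote}
A decision maker accepts a fixed fraction of a population by passing it through $k$ independent noisy tests. Lagziel and Lehrer showed that a second test can do harm, although many tests approach the first best. We determine the form of the optimal process and answer their questions about what happens between these extremes. For log-concave values, and for a class of noises that includes the uniform, normal and logistic ones, every optimal process consists of one main test and $k-1$ identical, weakly more lenient ones. The gap between the two standards narrows as the capacity or the number of stages grows. Under a common threshold, quality is U-shaped in the number of stages, and a shorter and a longer process change rank at most once as the capacity grows. We characterize the noises with these last two properties. A key step extends Lehmann's comparison of location experiments to noises that it leaves unranked: for every log-concave population, one noise is preferred below some capacity and the other above it, if and only if the difference of their quantile functions is single-peaked.
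\end{quote}

\noindent\emph{Journal of Economic Literature} classification numbers: C44, D81, D83.

\section{Introduction}

A foundation can finance three out of every hundred proposals. It sends each proposal to a referee and funds those with the best scores. To reduce the role of luck it appoints a second referee, requires the approval of both, and lowers the passing score so that the budget is still spent. The funded proposals get worse. A third referee hardly helps, and only with six does the foundation do better than it did with one. Could a seventh referee make things worse again? Would the second have helped if the budget were larger? And was it right to give all the referees the same passing score?

These questions come from the model of \citet{LL}, henceforth LL. For bounded noise, LL prove that one stage dominates two stages with a common threshold when the capacity is near zero, that the ranking is reversed when the capacity is near one, and that screening becomes perfect as the number of stages tends to infinity. All three are limit results. LL ask whether the ranking changes at a single capacity, and how the distribution of accepted values evolves with the number of stages. They also leave unsolved the decision maker's own problem, which is to choose the best thresholds for a given finite number of stages.

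We address these three questions for every capacity and every number of stages, assuming that values have a log-concave density.

We first study the optimal process. Under a shape condition on the hazard rate of the noise, every optimal strategy has the form $(s,t,\dots,t)$ with $s\ge t$. So a nonconvex problem in $k$ thresholds reduces to the choice of one number, the gap $s-t$. The optimal gap falls with the capacity and with the number of stages. Hence there is a critical capacity above which all evaluators should use the same standard, and below which exactly one of them should be stricter than the rest.

We then turn to the two questions of LL. With a common threshold, quality first falls and then rises with the number of stages, and any two processes change rank at most once as the capacity grows. Each of these properties holds for all log-concave populations if and only if the ratio of the cumulative hazard of the noise to its hazard rate is single-peaked.

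The difficulty is that the processes being compared are typically not ordered by informativeness, so the standard comparison theorems do not apply. We prove a comparison theorem for such unordered pairs. It applies to any two additive noises, whether or not they arise from dynamic screening.

\subsection{Too few stages or the wrong thresholds: an example}\label{sec:example}

Let values be uniform on $[0,1]$ and let each referee's error be uniform on $[-1/4,1/4]$, like the first test in the example of LL. Suppose that $k$ referees use a common threshold and accept a fraction $p\le 1/(2k+2)$. Direct integration shows that the mean accepted value is
\[
W_k(p)=1-\frac{\big(2(k+1)p\big)^{1/(k+1)}}{2(k+2)} .
\]
For $p=0.03$ this gives the foundation's experience:
\begin{center}
\begin{tabular}{c|cccccc}
$k$ & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
$W_k(0.03)$ & 0.9423 & 0.9294 & 0.9300 & 0.9345 & 0.9398 & 0.9448
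\end{tabular}
\end{center}
Our results imply that this sequence never falls again. The formula also shows that two referees overtake one at $p=(3/4)^8\approx 0.10$, and our results imply that they do not fall behind at any higher capacity.

The loss from the second referee is due entirely to the common threshold. The thresholds $(s,t)\approx(1.071,\,0.713)$ also accept $3\%$ of the proposals, with mean value $0.9435$. Acting alone, the first of these referees would pass about $3.2\%$ of the proposals and the second about $29\%$. The first makes the selection, and the second removes some weak proposals that were lucky.

\subsection{Relation to relevant literature}

Our work is closest to the comparison of information structures. \citet{Lehmann} ranks two location experiments when the difference of their quantile functions is monotone, and \citet{LLdom} develop a comparison of this kind for screening under a capacity constraint. Theorem \ref{thm:compare} treats the next case, in which the difference has one turning point.

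A common threshold amounts to observing the lowest of $k$ signals. \citet{DOS21,DOS26} characterize when order statistics become more accurate, in Lehmann's sense, as the sample grows. For the minimum under additive noise, their condition is log-concavity of the cumulative hazard. This is the monotone case of Theorem \ref{thm:U}, and that case is theirs. The condition fails for every bounded noise, so it does not cover the setting of LL. The 2017 working-paper version of \citet{DOS21} also compares noises locally when there are two states. With a continuum of values, a whole range of noise quantiles matters at once, and their effects have to be aggregated.

The choice of standards in a hierarchy of fallible evaluators was studied by \citet{SS}, and by \citet{Koh} with evaluation costs. With two states, \citet{IT} prove that two Gaussian sensors should use equal thresholds, and \citet{DM} give a condition that excludes asymmetric cutoffs in juries. Proposition \ref{prop:equal} is an elementary result in the same spirit. Theorems \ref{thm:form} and \ref{thm:gap} describe the optimum when symmetry fails.

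We borrow three tools. The first is the preservation of log-supermodularity under integration \citep{KR,Athey}, which \citet{RD} use to show that tournament effort is unimodal in the number of players. The second is the passage from a Spence--Mirrlees condition to single crossing along an indifference curve \citep{MS}. The third is the familiar observation that, when a resource is divided among identical activities, at most one of them is operated where returns are convex \citep[see, e.g.,][]{Ginsberg}.

\subsection{Structure of the paper}

Section \ref{sec:model} sets up the model. Section \ref{sec:main} states the results on optimal strategies (Subsection \ref{sec:optimal}), on the comparison of noises (Subsection \ref{sec:compare}), and on the number of stages (Subsection \ref{sec:stages}). Section \ref{sec:end} discusses the assumptions. The Appendix contains the proofs.

\section{Preliminaries}\label{sec:model}

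The value of an element is a random variable $V$, the \emph{impact variable}, with density $f$ and finite mean. We call $V$ \emph{log-concave} if $f$ is log-concave. A \emph{noise} is a random variable whose density is positive and continuous on an open interval and zero elsewhere. It need not be bounded or symmetric.

The errors $N_1,N_2,\dots$ in the different stages are independent copies of a noise $N$, and are independent of $V$. Let $g$ be the density of $N$ and $(\lN,\uN)$ its support. Its survival function, cumulative hazard and hazard rate are
\[
G(x)=\Pr(N\ge x),\qquad H=-\log G,\qquad h=g/G ,
\]
where $h$ is defined on $(-\infty,\uN)$ and vanishes for $x\le\lN$.

A $k$-stage \emph{strategy} is a vector $\tau=(t_1,\dots,t_k)\in[-\infty,\infty)^k$. An element is accepted if $V+N_i\ge t_i$ for all $i$, so an element of value $v$ is accepted with probability
\[
A_\tau(v)=\prod_{i=1}^kG(t_i-v).
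\]
The order of the stages does not matter. Given a \emph{capacity} $p\in(0,1)$, the strategy is \emph{feasible} if $\int fA_\tau=p$. It is \emph{optimal} if it maximizes the mean accepted value $\frac1p\int vf(v)A_\tau(v)\,dv$ among feasible $k$-stage strategies. A stage is \emph{idle} if every value in the support of $fA_\tau$ passes it with certainty. We record the threshold of an idle stage as $-\infty$.

The \emph{fixed-threshold strategy} is the feasible strategy with $t_1=\dots=t_k$. We write $V_{k,p}$ for the value of an element that it accepts, and $W_k(p)=\E[V_{k,p}]$. For a single stage with an arbitrary error $X$, we write $W_X(p)$ for the mean accepted value and $Q_X$ for the quantile function of $X$. Thus $W_k=W_{M_k}$, where $M_k=\min\{N_1,\dots,N_k\}$.

\subsection{Regular noises}

A function on an interval, or a sequence, is \emph{single-peaked} if it is nondecreasing on an initial part of its domain and nonincreasing on the rest. Either part may be empty, so this is the same as quasi-concavity. A function is \emph{U-shaped} if its negative is single-peaked.

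\begin{definition}
A noise is \emph{regular} if $h$ is nondecreasing and continuously differentiable on $(\lN,\uN)$, and there is $x_0\in[\lN,\uN]$ such that $\ell=h'/h$ is strictly decreasing on $(\lN,x_0)$ and strictly increasing on $(x_0,\uN)$.
\end{definition}

In other words, $\log h$ is increasing, first concave and then convex. The property does not depend on location or scale. It holds for the uniform distribution on $(0,1)$, where $\ell=1/(1-x)$; for the logistic, where $\ell=1/(1+e^x)$; and for the Weibull with shape $a>1$, where $\ell=(a-1)/x$. It also holds for the normal distribution and all its truncations to intervals.\footnote{For the standard normal, truncated or not, $h$ is nondecreasing because $g$ is log-concave. Moreover $\ell=h-x$, so $\ell'=h\ell-1$. At a zero of $\ell'$ we get $\ell''=h\ell^2>0$. Hence $\ell'$ vanishes at most once, and passes from negative to positive if it does.}

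\section{Main results}\label{sec:main}

\subsection{Optimal screening strategies}\label{sec:optimal}

Our first theorem says that two standards suffice, however many stages are available, and that a stricter standard is used only once.

\begin{theorem}\label{thm:form}
Let $V$ be log-concave and $N$ regular. For every $k\ge2$ and $p\in(0,1)$ an optimal strategy exists, and every optimal strategy has the form
\[
(s,t,\dots,t),\qquad s\ge t\ge-\infty,
\]
up to the order of the stages. If $N$ is bounded below, then no stage of an optimal strategy is idle, and the optimal value is strictly increasing in $k$.
\end{theorem}

For intuition, suppose that values vary little relative to the noise. A test that passes a fraction $e^{-y}$ of the elements then contributes to quality in proportion to $\chi(y)=h(H^{-1}(y))$. The decision maker divides the total $\log(1/p)$ among $k$ tests so as to maximize $\sum_i\chi(y_i)$. Regularity says that $\chi$ is first concave and then convex. Tests in the concave range should be equalized, and two tests in the convex range should be pulled apart.

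In general the objective is not separable. The proof considers instead the mean value of the elements that would just fail a test with a given threshold. At an optimum this mean is the same for all tests in use. We show that it is strictly single-peaked in the threshold, and that at most one test can lie on its declining side.

One consequence is that, under these assumptions, the fixed-capacity strategy of LL, which passes the same fraction at every stage, is never optimal for $k\ge3$, because its thresholds are all different.

Call $s-t\in[0,\infty]$ the \emph{gap}. Together with the capacity it determines the strategy. A zero gap gives the fixed-threshold strategy, and an infinite gap gives one-stage screening. Let $d(k,p)$ be the smallest optimal gap.

\begin{theorem}\label{thm:gap}
Let $V$ be log-concave and $N$ regular.
\begin{enumerate}
\item[(a)] The gap $d(k,p)$ is nonincreasing in $p$ and in $k\ge2$. In particular, there are critical capacities $1\ge p_2\ge p_3\ge\dots\ge0$ such that the $k$-stage fixed-threshold strategy is optimal if and only if $p\ge p_k$.
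\item[(b)] Suppose that $N$ is bounded below and has a bounded density. Then for every $p$, the fixed-threshold strategy is the unique optimal strategy for all sufficiently large $k$. Hence $p_k\to0$.
\end{enumerate}
\end{theorem}

LL prove that the fixed-threshold strategy is asymptotically perfect. Part (b) adds that it becomes exactly optimal after finitely many stages. Both regimes occur in the example of Subsection \ref{sec:example}: the gap is positive for $2\le k\le 5$, since a common threshold then loses even to a single test, and it is zero for large $k$.

For some noises the gap is always zero. The next proposition identifies them, and assumes neither regularity nor log-concave values.

\begin{proposition}\label{prop:equal}
For a noise $N$, the following are equivalent.
\begin{enumerate}
\item[(i)] The hazard rate is log-concave on $(\lN,\uN)$.
\item[(ii)] For all $V$, $k$ and $p$, the accepted values under the fixed-threshold strategy first-order stochastically dominate those under every feasible $k$-stage strategy.
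\item[(iii)] For $k=2$, every uniform $V$ and every $p$, the fixed-threshold strategy is optimal.
\end{enumerate}
\end{proposition}

Normal and logistic noises satisfy (i). No noise that is bounded above does.

\subsection{A comparison of noises that are not ranked}\label{sec:compare}

A strategy with gap $d$ is a single test with error $\min\{N_1,N_2+d,\dots,N_k+d\}$. Comparing strategies therefore means comparing noises. If $Q_X-Q_Y$ is monotone, then one of the noises $X$ and $Y$ is less dispersed at every quantile, and it is better at every capacity. If $Q_X-Q_Y$ first rises and then falls, then $Y$ is less dispersed at low quantiles and $X$ at high quantiles, and the ranking may depend on the capacity. The next theorem shows that this is exactly the case in which the ranking can change only once, from $X$ to $Y$.

\begin{theorem}\label{thm:compare}
For two noises $X$ and $Y$, the following are equivalent.
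\begin{enumerate}
\item[(i)] The function $Q_X-Q_Y$ is single-peaked.
\item[(ii)] For every log-concave $V$ there is $p^*\in[0,1]$ such that $W_X(p)\ge W_Y(p)$ for $p<p^*$, and $W_X(p)\le W_Y(p)$ for $p>p^*$.
\end{enumerate}
\end{theorem}

The theorem imposes no shape restriction on either noise separately. In particular, it does not require monotone likelihood ratios.

The idea is to treat precision at low quantiles and precision at high quantiles as two goods. When screening is selective, the elements at the margin tend to be those with favorable errors, so precision at high quantiles is the more valuable good. We prove that the marginal rate of substitution between the two goods is monotone in the capacity. We then move from $Y$ toward $X$ along an indifference curve. A version of this argument that allows for a pre-screened population yields Theorem \ref{thm:gap}(a).

\subsection{The effect of additional stages}\label{sec:stages}

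We now return to fixed-threshold strategies and to the two questions of LL.

\begin{theorem}\label{thm:U}
For a noise $N$, the following are equivalent, and all of them hold if $N$ is regular.
\begin{enumerate}
\item[(i)] The function $\varphi=H/h$ is single-peaked on $(\lN,\uN)$.
\item[(ii)] For every log-concave $V$ and every $p$, the sequence $W_1(p),W_2(p),\dots$ is U-shaped.
\item[(iii)] For every log-concave $V$ and all $j<k$ there is $p^*\in[0,1]$ such that $W_j(p)\ge W_k(p)$ for $p<p^*$, and $W_j(p)\le W_k(p)$ for $p>p^*$.
\end{enumerate}
Suppose that (i) holds and $V$ is log-concave. Then the turning point in (ii) can be chosen nonincreasing in $p$. Moreover, there is a function $k^*(p,c)\in[1,\infty]$, nonincreasing in $p$ and in $c\in\R$, such that $\Pr(V_{k,p}>c)$ is nonincreasing in $k$ for $k\le k^*(p,c)$ and nondecreasing in $k$ for $k\ge k^*(p,c)$.
\end{theorem}

Statement (iii) with $j=1$ and $k=2$ answers the question about the transition between one and two stages. The last sentence describes how the whole distribution of accepted values evolves. For each standard $c$, the share of accepted elements that exceed it can only fall and then rise, and the recovery begins earlier for higher standards. In practical terms, once an added stage has strictly improved the mean, no further stage can lower it.

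\section{Concluding remarks}\label{sec:end}

\subsection{The role of log-concavity}

The assumption on values cannot be dropped. Among smooth densities it is necessary for Theorem \ref{thm:compare}, and without it the transition studied by LL can occur any number of times.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item[(a)] Let $f$ be positive and continuously differentiable on an open interval, zero elsewhere, and not log-concave. Then there are noises $X,Y$ with $Q_X-Q_Y$ single-peaked, and capacities $p<p'$, such that $W_X(p)<W_Y(p)$ and $W_X(p')>W_Y(p')$.
\item[(b)] For every bounded noise and every $n$, there is an impact variable with a positive density on a bounded interval for which $W_2-W_1$ changes sign at least $n$ times.
\end{enumerate}
\end{proposition}

\subsection{Summary}

With log-concave values and regular noise, dynamic screening has two regimes. A short or selective process should rely on one main test, supported by identical lenient ones. A process whose capacity exceeds the critical level should treat all tests alike, and this level falls as stages are added. If a common threshold is imposed throughout, any damage from additional stages is confined to one initial range of $k$.

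Some limits should be noted. Regularity is sufficient for Theorems \ref{thm:form} and \ref{thm:gap}, and we do not claim that it is necessary. The inequalities in Theorems \ref{thm:compare} and \ref{thm:U} are weak, so an interval of ties is not excluded. Finally, our tests are costless and identically distributed, and each uses only its own score. The choice of costly accuracy at each stage, which LL also propose, is not addressed here.

\appendix
\section{Appendices}

\subsection{Four lemmas}

A nonnegative function $F$ on a product of subsets of $\R$ is \emph{log-supermodular} if $F(x\vee x')F(x\wedge x')\ge F(x)F(x')$. We use the following standard facts. Indicators of sublattices are log-supermodular. So is $(x,t)\mapsto q(x-t)$ when $q$ is log-concave. The property is preserved by products, and by integrating out some of the coordinates \citep{KR}. An integrable log-concave function is bounded by $Ce^{-c|v|}$ for some $C,c>0$. We always take the version that is positive and continuous on an open interval and zero elsewhere.

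A locally bounded single-peaked function $\gamma$ on an interval $I$ can be written as $\gamma=\gamma_+-\gamma_-$, where $\gamma_\pm$ are nondecreasing, the measure $d\gamma_+$ is carried by an initial part $I_+$ of $I$, and $d\gamma_-$ is carried by $I_-=I\setminus I_+$. If $\gamma$ is continuous, so are $\gamma_\pm$.

\begin{lemma}\label{lem:kernel}
Let $\rho_0,\rho_1:I^2\to[0,\infty)$ vanish outside $\{y<z\}$, and let $\rho_i(y,z)$ be log-supermodular in $(y,z,i)$. Let $\gamma$ be as above, with $\iint(1+|\gamma(y)|+|\gamma(z)|)\rho_i<\infty$. Put
\[
K_i(s)=\iint\one\{y<s<z\}\,\rho_i\,dy\,dz,\qquad
J_i(\gamma)=\iint\big(\gamma(z)-\gamma(y)\big)\rho_i\,dy\,dz .
\]
\begin{enumerate}
\item[(a)] $J_0(\gamma_-)J_1(\gamma_+)\le J_0(\gamma_+)J_1(\gamma_-)$. In particular, $J_1(\gamma)>0$ implies $J_0(\gamma)\ge0$.
\item[(b)] Suppose that on some open interval $K_0$ is positive, $K_1/K_0$ is strictly increasing, and $\gamma$ is strictly monotone. Then $J_0(\gamma)$ and $J_1(\gamma)$ are not both zero.
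\end{enumerate}
\end{lemma}

\begin{proof}
By Fubini's theorem, $J_i(\gamma_\pm)=\int K_i\,d\gamma_\pm$. The set $\{y<s<z\}$ is a sublattice, so $K_i(s)$ is log-supermodular in $(s,i)$:
\begin{equation}\label{eq:K}
K_0(s')K_1(s)\le K_0(s)K_1(s')\qquad\text{for }s<s'.
\end{equation}
Integrating against $d\gamma_+(s)\,d\gamma_-(s')$ gives the inequality in (a). If $J_1(\gamma_+)>J_1(\gamma_-)\ge0$, that inequality gives $J_0(\gamma_-)\le J_0(\gamma_+)$.

By \eqref{eq:K}, the angle of the vector $(K_0(s),K_1(s))$ is nondecreasing in $s$ wherever the vector is nonzero. So there are $c_0,c_1\ge0$, not both zero, such that $L=c_1K_1-c_0K_0$ is nonpositive on $I_+$ and nonnegative on $I_-$. Then
\[
c_1J_1(\gamma)-c_0J_0(\gamma)=-\int|L|\,(d\gamma_++d\gamma_-).
\]
On the interval in (b), $L$ vanishes at one point at most. The right side is therefore negative.
\end{proof}

\begin{lemma}\label{lem:ratio}
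Let $N$ be regular. Let $a,b$ be log-concave functions that are positive exactly on nonempty open intervals $I_a,I_b$, with $\sup I_a\le\inf I_b$. Put
\[
\alpha(t)=\int a(x)h(x+t)\,dx,\qquad \beta(t)=\int b(x)h(x+t)\,dx .
\]
Let $T$ be an interval on which $t+\sup I_b\le\uN$, $\alpha(t)<\infty$ and $0<\beta(t)<\infty$. Then $R=\alpha/\beta$ is single-peaked on $T$. Moreover, if $t<t'<t''$ lie in $T$ and $R(t')>0$, then $R(t')>\min\{R(t),R(t'')\}$.
\end{lemma}

\begin{proof}
Since $h$ is nondecreasing, $R$ is continuous by dominated convergence. Fix $\delta>0$ and define $r(x)=h(x-\delta)/h(x)\in[0,1]$ on $(\lN,\uN)$. This function vanishes up to $\lN+\delta$. Beyond that point $(\log r)'=\ell(x-\delta)-\ell(x)$, which is positive for $x\le x_0$, strictly decreasing for $x_0\le x\le x_0+\delta$, and negative for $x\ge x_0+\delta$. So $r$ is single-peaked, and on $(\lN+\delta,\uN)$ it is strictly monotone on each side of its peak.

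The function $\rho_t(y,z)=a(y-t)b(z-t)h(y)h(z)$ is log-supermodular in $(y,z,t)$ and vanishes outside $\{y<z\}$. Let $K_t$ and $J_t$ be the corresponding quantities of Lemma \ref{lem:kernel}. For $t-\delta,t\in T$,
\[
J_t(r)=\alpha(t)\beta(t-\delta)-\alpha(t-\delta)\beta(t)=\beta(t)\beta(t-\delta)\big[R(t)-R(t-\delta)\big].
\]
By Lemma \ref{lem:kernel}(a), on a grid of mesh $\delta$ a strict fall of $R$ is never followed, at any later step, by a strict rise. As $\delta$ is arbitrary and $R$ is continuous, $R$ is single-peaked.

If the last assertion failed, $R$ would equal a positive constant on an open interval $T_0$. Let $e=\sup I_a$, and choose $t<t'$ in $T_0$ with $t'-t<\sup I_b-e$. Since $\alpha(t)>0$, we have $t+e>\lN$. Choose $\delta<t+e-\lN$ with $t-\delta\in T_0$. Then $J_t(r)=J_{t'}(r)=0$. For $s\in(t+e,t'+e)\subset(\lN+\delta,\uN)$,
\[
K_t(s)=\alpha(t)\int_{z>s}b(z-t)h(z)\,dz,\qquad
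K_{t'}(s)=\beta(t')\int_{y<s}a(y-t')h(y)\,dy .
\]
The first function is positive and nonincreasing. The second is strictly increasing near $t'+e$. This contradicts Lemma \ref{lem:kernel}(b).
\end{proof}

\begin{lemma}\label{lem:narrow}
Suppose that $\Pr(X\ge x)=p$ and that $X$ has a density $g_X$ which is positive and continuous near $x$. If $V$ is uniform on $[-\eps,\eps]$, then $W_X(p)=\eps^2g_X(x)/(3p)+o(\eps^2)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
The feasible threshold $t$ satisfies $|t-x|\le\eps$. Hence $\Pr(X\ge t-v)=\Pr(X\ge t)+vg_X(x)+o(\eps)$, uniformly in $|v|\le\eps$. Multiply by $v/p$ and take the expectation over $V$.
\end{proof}

The last lemma is the main comparison result. An \emph{environment} is a pair $\mathcal E=(f,p)$, where $f$ is log-concave and integrable and $0<p<\int f$. We do not require $\int f=1$. If $Q_X$ is continuous and strictly increasing, there is a unique $t$ with $\int f(v)\Pr(X\ge t-v)\,dv=p$. The total accepted value is
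\[
B_X(\mathcal E)=\int vf(v)\Pr(X\ge t-v)\,dv=\int_0^1\!\!\int_{t-Q_X(u)}^\infty vf(v)\,dv\,du .
\]
An environment $\mathcal E'$ is \emph{more lenient} than $\mathcal E$ if $\mathcal E'=(fP,p')$, where $p'\ge p$ and $P:\R\to[0,1]$ is nondecreasing and log-concave. For any given error, the threshold in $\mathcal E'$ is at most the threshold in $\mathcal E$.

\begin{lemma}\label{lem:compare}
Let $Q_X,Q_Y$ be continuous and strictly increasing, let $\gamma=Q_X-Q_Y$ be single-peaked, and let $\mathcal E'$ be more lenient than $\mathcal E$.
\begin{enumerate}
\item[(a)] If $B_Y(\mathcal E)>B_X(\mathcal E)$, then $B_Y(\mathcal E')\ge B_X(\mathcal E')$.
\item[(b)] Suppose that, for some $u_1\in[0,1]$, $\gamma$ is constant on $(0,u_1)$ and on no open subinterval of $(u_1,1)$. Then the same conclusion follows from $B_Y(\mathcal E)\ge B_X(\mathcal E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
To prove (a), suppose toward a contradiction that
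\begin{equation}\label{eq:reversal}
B_Y(\mathcal E)>B_X(\mathcal E)\quad\text{and}\quad B_Y(\mathcal E')<B_X(\mathcal E').
\end{equation}

\emph{Step 1: approximation.} Replace $f$ by $f_n(v)=\sup_xf(x)e^{-n|v-x|}$, and replace $P$ by $P_n$, defined in the same way. These functions are positive, continuous and log-concave, and they decrease to $f$ and $P$ almost everywhere. Also, $P_n$ is nondecreasing and at most $1$, and $f_1$ decays exponentially. Replace each quantile function $Q(u)$ by $Q(\frac1n+(1-\frac2n)u)$, which keeps the difference single-peaked. By dominated convergence and the uniqueness of thresholds, the thresholds and total values converge as $n\to\infty$. So \eqref{eq:reversal} survives for large $n$. We may therefore assume that $f$ and $P$ are positive and continuous on $\R$, and that $Q_X,Q_Y$ are continuous on $[0,1]$.

\emph{Step 2: a two-parameter family.} For $\theta\in[0,1]^2$ let
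\[
Q_\theta=Q_Y+\theta_1\gamma_+-\theta_2\gamma_- .
\]
On each side of the peak of $\gamma$, this is a convex combination of $Q_X$ and $Q_Y$ plus a constant. So it is continuous and strictly increasing. Let $B(\theta;\mathcal E)$ be the corresponding total value. The corners $(0,0)$ and $(1,1)$ give $Y$ and $X$.

Let $t\ge t'$ be the thresholds for $Q_\theta$ in $\mathcal E$ and $\mathcal E'$, and put
\[
\pi_1(u)=f(t-Q_\theta(u)),\qquad \pi_0(u)=(fP)(t'-Q_\theta(u)),
\]
\[
\rho_i(y,z)=\big(Q_\theta(z)-Q_\theta(y)\big)_+\,\pi_i(y)\pi_i(z).
\]
By the implicit function theorem, $t$ is continuously differentiable in $\theta$, with $\partial t/\partial\theta_1=\int\gamma_+\pi_1/\int\pi_1$. Hence
\begin{equation}\label{eq:partials}
\frac{\partial B(\theta;\mathcal E)}{\partial\theta_1}
=\int_0^1(t-Q_\theta)\Big(\gamma_+-\frac{\partial t}{\partial\theta_1}\Big)\pi_1\,du
=-\frac{J_1(\gamma_+)}{\int\pi_1},
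\qquad
\frac{\partial B(\theta;\mathcal E)}{\partial\theta_2}=\frac{J_1(\gamma_-)}{\int\pi_1}.
\end{equation}
The same formulas hold for $\mathcal E'$ with the index $0$. If $\gamma_+$ or $\gamma_-$ is constant, they rank $X$ and $Y$ weakly in the same way in both environments, contrary to \eqref{eq:reversal}. So neither is constant, and all four numbers $J_i(\gamma_\pm)$ are positive.

Since $t\ge t'$, $f$ is log-concave and $P$ is nondecreasing, the ratio $\pi_1/\pi_0$ is nondecreasing in $u$. Since $x\mapsto x_+$ is log-concave, $\rho_i(y,z)$ is log-supermodular in $(y,z,i)$. Lemma \ref{lem:kernel}(a) now gives, at every $\theta$,
\begin{equation}\label{eq:SM}
\frac{J_1(\gamma_+)}{J_1(\gamma_-)}\le\frac{J_0(\gamma_+)}{J_0(\gamma_-)} .
\end{equation}

\emph{Step 3: an indifference curve.} By \eqref{eq:reversal} and \eqref{eq:partials}, every $\theta_1\in[0,1]$ satisfies
\[
B(\theta_1,0;\mathcal E')\le B(0,0;\mathcal E')<B(1,1;\mathcal E')\le B(\theta_1,1;\mathcal E').
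\]
So there is a unique $\sigma(\theta_1)\in[0,1)$ with $B(\theta_1,\sigma(\theta_1);\mathcal E')=B(0,0;\mathcal E')$. The function $\sigma$ is continuous, $\sigma(0)=0$, and $\sigma'=J_0(\gamma_+)/J_0(\gamma_-)$ on $(0,1)$. By \eqref{eq:partials} and \eqref{eq:SM}, $B(\theta_1,\sigma(\theta_1);\mathcal E)$ is nondecreasing in $\theta_1$. Thus
\[
B_Y(\mathcal E)\le B(1,\sigma(1);\mathcal E)\le B(1,1;\mathcal E)=B_X(\mathcal E).
\]
This contradicts \eqref{eq:reversal} and proves (a).

\emph{Step 4: ties.} For (b), return to the original data. Let $t$ be the threshold for $X$ in $\mathcal E$, and let $c(u)=t-Q_X(u)$ be the lowest accepted value when the error is at quantile $u$. The set $I=\{u:f(c(u))>0\}$ is a nonempty open interval. Put $\Gamma=\gamma_++\gamma_-$.

Suppose first that $\Gamma$ is not constant on $I$. For $0<\eps<1$, let $X^\eps$ have quantile function $Q_X+\eps\Gamma$, and let $c^\eps$ be its cutoff function in $\mathcal E$. The difference $c-c^\eps$ is continuous, nondecreasing, and not identically zero on $I$. Both rules accept the mass $p$, so this difference takes both signs on $(0,1)$ and vanishes at some $u^*$. With $\lambda=c(u^*)$, we have $\lambda\le c\le c^\eps$ to the left of $u^*$ and $c^\eps\le c\le\lambda$ to its right. Therefore
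\[
B_X(\mathcal E)-B_{X^\eps}(\mathcal E)=\int_0^1\!\!\int_{c(u)}^{c^\eps(u)}(v-\lambda)f(v)\,dv\,du>0 .
\]
So $B_Y(\mathcal E)>B_{X^\eps}(\mathcal E)$. The function $Q_{X^\eps}-Q_Y=(1+\eps)\gamma_+-(1-\eps)\gamma_-$ is single-peaked, and (a) gives $B_Y(\mathcal E')\ge B_{X^\eps}(\mathcal E')$. Now let $\eps\to0$.

Suppose next that $\Gamma$ is constant on $I$. Then $I\subset(0,u_1)$. If $u_1=1$, the errors are translates of each other and have equal values. Otherwise $c(u_1)$ is at or below the lower end of the support of $f$. The same is true of $t'-Q_X(u_1)$, where $t'\le t$ is the threshold for $X$ in $\mathcal E'$. Give $Y$ the threshold $t'-\gamma(u_1)$. The two rules then have the same cutoffs for $u\le u_1$, and both accept everything for $u>u_1$. Hence $B_Y(\mathcal E')=B_X(\mathcal E')$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:form}}

\begin{proof}
No threshold of a feasible strategy exceeds the one-stage threshold. The accepted mass and total value are continuous on $[-\infty,\infty)^k$. So the feasible set is compact and an optimum exists.

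\emph{Step 1: the marginal mean.} Let $\tau$ be feasible, with highest threshold $t_1$. The function $fA_\tau$ is log-concave, because $H$ is convex. It is positive exactly on $(\underline v,\overline V)$, where $(\underline V,\overline V)$ is the support of $V$ and $\underline v=\max\{\underline V,t_1-\uN\}$. Put $t_0=\underline v+\lN\ge-\infty$. Stage $i$ is idle if and only if $t_i\le t_0$. Since $0<p<1$, there are values in the support with $0<A_\tau<1$, and so $t_1>t_0$. For $t\in(t_0,t_1]$ define
\[
D_\tau(t)=\int f(v)A_\tau(v)h(t-v)\,dv,\qquad
m_\tau(t)=\frac{1}{D_\tau(t)}\int vf(v)A_\tau(v)h(t-v)\,dv ,
\]
with integration over $(\underline v,\overline V)$. Here $D_\tau(t)>0$, and the integrals converge because $A_\tau(v)h(t-v)\le g(t-v)$. We claim that
\begin{equation}\label{eq:m}
m_\tau(t')>\min\{m_\tau(t),m_\tau(t'')\}\qquad\text{whenever }t_0<t<t'<t''\le t_1 .
\end{equation}
Let $\mu=m_\tau(t')\in(\underline v,\overline V)$. Apply Lemma \ref{lem:ratio} with
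\[
a(x)=(-x)_+\,(fA_\tau)(\mu-x),\qquad b(x)=x_+\,(fA_\tau)(\mu-x),\qquad T=(t_0-\mu,\,t_1-\mu].
\]
For $y\in(t_0,t_1]$ we have $D_\tau(y)(m_\tau(y)-\mu)=\alpha(y-\mu)-\beta(y-\mu)$. Thus $R(t'-\mu)=1$, and the lemma gives $R<1$ at $t-\mu$ or at $t''-\mu$. This is \eqref{eq:m}.

\emph{Step 2: exchanges.} If stage $i$ is not idle, the derivatives of the accepted mass and of the total value with respect to $t_i$ are $-D_\tau(t_i)$ and $-D_\tau(t_i)m_\tau(t_i)$. Both are continuous in $\tau$. For the first, apply dominated convergence to
\[
D_\tau(t_i)=\int f(t_i-x)\,g(x)\prod_{j\ne i}G(t_j-t_i+x)\,dx .
\]
The second is handled in the same way, since $vf(v)$ is bounded. For a fixed $\hat t\in(t_0,t_1)$, $m_\tau(\hat t)$ is also continuous in $\tau$.

Suppose that we raise $t_i$ and lower $t_j$ so as to keep the mass at $p$, where neither stage is idle. Per unit of $t_i$, the total value changes at the rate
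\begin{equation}\label{eq:exchange}
D_\tau(t_i)\,\big[m_\tau(t_j)-m_\tau(t_i)\big].
\end{equation}
Now let $\tau$ be optimal, with $t_1\ge\dots\ge t_k$. By \eqref{eq:exchange}, $m_\tau(t_i)$ takes the same value $\lambda$ at all stages that are not idle. We need two further facts.

(A) \emph{If $m_\tau(\hat t)>\lambda$ for some $\hat t\in(t_0,t_1)$, then $t_2<t_1$.} Suppose that $t_2=t_1$, and raise $t_1$ while lowering $t_2$. Every nearby strategy $\tau'\neq\tau$ on this path satisfies $\hat t<t_2'<t_1'$ and $m_{\tau'}(\hat t)>m_{\tau'}(t_1')$. By \eqref{eq:m}, $m_{\tau'}(t_2')>m_{\tau'}(t_1')$. By \eqref{eq:exchange} the value strictly increases along the path, which contradicts optimality.

(B) \emph{If $m_\tau(\hat t)<\lambda$ for some $\hat t\in(t_0,t_1)$, then no stage is idle.} Suppose that stage $k$ is idle. Raise its threshold from $t_0$ while lowering $t_1$. This path is continuous at its starting point, also when $t_0=-\infty$, and stage $k$ is not idle after that point. Nearby strategies $\tau'$ on the path satisfy $t_k'<\hat t<t_1'$ and $m_{\tau'}(\hat t)<m_{\tau'}(t_1')$. By \eqref{eq:m}, $m_{\tau'}(t_k')<m_{\tau'}(\hat t)<m_{\tau'}(t_1')$. Again the value strictly increases, a contradiction.

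\emph{Step 3: the form of the optimum.} Record idle thresholds as $-\infty$, and suppose that $t_2>t_k$. Then stage $2$ is not idle, so $m_\tau(t_2)=\lambda$. If $m_\tau(\hat t)>\lambda$ for some $\hat t\in(t_0,t_2)$, then $t_2<t_1$ by (A), and \eqref{eq:m} gives $m_\tau(t_2)>\lambda$, which is false. So $m_\tau\le\lambda$ on $(t_0,t_2)$. Equality at any point of this interval would, by \eqref{eq:m}, give $m_\tau>\lambda$ between that point and $t_2$. Hence $m_\tau<\lambda$ on $(t_0,t_2)$. It follows that stage $k$ is idle, contrary to (B). We conclude that $t_2=\dots=t_k$.

Finally, let $\lN>-\infty$. Then $m_\tau(t)\le t-\lN$, which tends to $\underline v<\lambda$ as $t\downarrow t_0$. By (B), no stage is idle. In particular, no strategy with $k-1$ stages attains the $k$-stage optimum.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}

\begin{proof}[Proof of (a)]
The $k$-stage strategy with gap $d\in[0,\infty]$ is a single test with error $X_d=\min\{N_1,N_2+d,\dots,N_k+d\}$. Its value is continuous in $d$, so a smallest optimal gap exists. The error $X_d$ has support $(\lN,\uN)$ and cumulative hazard $H_d(x)=H(x)+(k-1)H(x-d)$.

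\emph{Step 1: two gaps can be compared.} Fix $d<d'$, and let $\gamma=Q_{X_{d'}}-Q_{X_d}\ge0$. Write $x=Q_{X_d}(u)$ and take $c>0$. If $x+c\ge\uN$, then $\gamma(u)<c$. Otherwise $\gamma(u)-c$ has the sign of
\[
H_d(x)-H_{d'}(x+c)=(k-1)\big[H(x-d)-H(x+c-d')\big]-\big[H(x+c)-H(x)\big].
\]
This is negative if $c\ge d'-d$. If $c<d'-d$, it equals $\alpha(x)-\beta(x)$ in Lemma \ref{lem:ratio}, with $a=(k-1)\one_{(c-d',-d)}$, $b=\one_{(0,c)}$ and $T=(\lN,\uN-c)$. So $\{\gamma\ge c\}$ is an interval, and $\{\gamma=c\}$ has at most two points. Also, $\gamma(u)=0$ if and only if $H(x-d)=0$, which describes an initial interval of quantiles, possibly empty. Thus Lemma \ref{lem:compare}(b) applies: if the smaller gap is weakly better in one environment, it is weakly better in every more lenient one.

\emph{Step 2: monotonicity in $p$.} Suppose that $p<p'$ and $d(k,p)<d(k,p')$. The smaller gap is weakly better at $p$, and hence at $p'$. This contradicts the minimality of $d(k,p')$.

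\emph{Step 3: monotonicity in $k$.} Suppose that $d=d(k,p)<d'=d(k+1,p)$. Let $(s,t,\dots,t)$ be the optimal $(k+1)$-stage strategy with gap $d'$. Regard its last stage as a pre-screening, and put $P(v)=G(t-v)$. Since the first stage is not idle, $\int fP>p$. So $(fP,p)$ is an environment, and it is more lenient than $(f,p)$.

With $k$ stages, the gap $d$ is weakly better than $d'$ in $(f,p)$, and hence in $(fP,p)$. So there is an optimal $(k+1)$-stage strategy $(\tilde s,\tilde t,\dots,\tilde t,t)$ with $\tilde s-\tilde t=d<\infty$. We have $\tilde t>t$, since otherwise $\tilde t\le t$ and $\tilde s<s$, and the accepted mass would exceed $p$. By Theorem \ref{thm:form}, the stages with the finite threshold $\tilde t$ must then be idle. This requires $\lN>-\infty$, and in that case the same theorem excludes idle stages. So $d(k+1,p)\le d(k,p)$.

The value of each gap is continuous in $p$, so $\{p:d(k,p)=0\}$ is closed in $(0,1)$. Together with Steps 2 and 3, this gives the critical capacities $p_k$.
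\end{proof}

\begin{proof}[Proof of (b)]
Shift the noise so that $\lN=0$, and let $\Pr(V\ge v_p)=p$. Suppose that, along a sequence $k\to\infty$, there are optimal strategies $(s,t,\dots,t)$ with $d=s-t>0$. We suppress their dependence on $k$.

\emph{Step 1: both thresholds tend to $v_p$.} The total value of a feasible strategy falls short of the first best by
\[
\int|v-v_p|\;\big|A_\tau(v)-\one\{v\ge v_p\}\big|\,f(v)\,dv .
\]
For the fixed-threshold strategy this loss tends to zero, as in LL. Indeed, values above the common threshold are always accepted, and values more than $\eta>0$ below it are accepted with probability at most $G(\eta)^k\to0$. So the common threshold tends to $v_p$, and dominated convergence applies. The loss of the optimal strategies therefore tends to zero as well. Since $A_\tau(v)\le G(s-v)$, this forces $\limsup s\le v_p$. Since $A_\tau(v)=G(s-v)$ for $v\ge t$, it then forces $\liminf t\ge v_p$. In particular, $d\to0$.

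\emph{Step 2: the first-order condition.} On $(0,\uN)$ put
\[
\pi(x)=f(s-x)g(x)G(x-d)^{k-1},\qquad \Delta(x)=\frac1d\Big(1-\frac{h(x-d)}{h(x)}\Big)\ge0 .
\]
No stage is idle, so $m_\tau(s)=m_\tau(t)$. In the variable $x=s-v$, this says that the weights $\pi$ and $(1-d\Delta)\pi$ have the same mean $\bar x$. The second weight vanishes on $(0,d)$, so $\bar x>d$. For every constant $c$,
\begin{equation}\label{eq:foc}
\int_0^{\uN}(x-\bar x)\big(\Delta(x)-c\big)\pi(x)\,dx=0 .
\end{equation}
We shall choose $c\ge0$ so that the left side is negative for large $k$.

Fix $\eta>0$ so small that $5\eta<\uN$, that $f$ is bounded away from zero on $[v_p-6\eta,v_p+\eta]$, and that $5\eta<x_0$ if $x_0>0$. Let $q_k=G(3\eta)^k$. Below, $k$ is large and $C,c_1,c_2,\dots$ are positive constants that do not depend on $k$. Since $xf(s-x)$ is uniformly bounded and $d<\eta$,
\[
\int_{2\eta}^{3\eta}\pi\ge c_1q_k,\qquad \int_{5\eta}^{\uN}x\,\pi\le C\,G(4\eta)^{k-1}=o(q_k).
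\]
These bounds hold for every small $\eta$, so $\bar x\to0$. Also $\bar x\ge c_2q_k$, because $\int\pi\le\sup f$. Next,
\[
d\int\Delta(x)g(x)G(x-d)\,dx=\int\big[g(x)G(x-d)-G(x)g(x-d)\big]dx=\Pr(|N_1-N_2|\le d),
\]
which is at most $2d\sup g$. Hence the part of the integral in \eqref{eq:foc} over $(5\eta,\uN)$ is at most
\[
\int_{5\eta}^{\uN}x\,\Delta\,\pi\le C\,G(4\eta)^{k-2}=o(q_k).
\]

\emph{Step 3: the case $x_0>0$.} Here $\Delta$ is nonincreasing on $(0,5\eta)$. Take $c=\Delta(\bar x)$, so that the integrand is nonpositive on that interval. On $(2\eta,3\eta)$ we have $x-\bar x\ge\eta$ and
\[
\Delta(x)-c\le\Delta(2\eta)-\Delta(\eta)\longrightarrow\ell(2\eta)-\ell(\eta)<0 .
\]
The left side of \eqref{eq:foc} is thus at most $-c_3q_k+o(q_k)<0$.

\emph{Step 4: the case $x_0=0$.} Here $\ell$ is nonnegative and increasing, so $g(0+)=h(0+)>0$. Take $c=\ell(5\eta)$. On $(0,d)$ we have $\Delta=1/d$ and $\pi\ge c_4$. Since $\bar x>d$, this interval contributes at most $-(1/d-c)\,c_4\,d\bar x/2\le-c_4\bar x/4$. On $(d,5\eta)$ we have $0\le\Delta\le c$. So $(d,\bar x)$ contributes at most $C\bar x^2$, and $(\bar x,5\eta)$ contributes at most zero. The left side of \eqref{eq:foc} is at most $-c_4\bar x/4+C\bar x^2+o(q_k)$. This is negative, because $c_2q_k\le\bar x\to0$.

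Both cases contradict \eqref{eq:foc}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:equal}}

\begin{proof}
(i)$\Rightarrow$(ii). A log-concave function is bounded near a finite endpoint of its support, while $H(x)\to\infty$ as $x\uparrow\uN$. So $\uN=\infty$, and $h$ is log-concave on $\R$. Let $\tau^*=(t,\dots,t)$ and $\tau$ be feasible. The function $q(y)=\#\{i:t_i>y\}-k\one\{y<t\}$ is nonpositive for $y<t$ and nonnegative for $y\ge t$. Let $q_\pm$ be its positive and negative parts, and put $L_\pm(v)=\int q_\pm(y)h(y-v)\,dy$. Then
\[
\log A_{\tau^*}(v)-\log A_\tau(v)=L_+(v)-L_-(v).
\]
Log-supermodularity of $h(y-v)$ gives $L_+(v)L_-(v')\le L_-(v)L_+(v')$ for $v<v'$. So $A_{\tau^*}(v)>A_\tau(v)$ implies $A_{\tau^*}(v')\ge A_\tau(v')$. The density $fA_{\tau^*}/p$ therefore crosses $fA_\tau/p$ at most once, from below, which gives stochastic dominance.

(ii)$\Rightarrow$(iii) is immediate.

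(iii)$\Rightarrow$(i). Given $y_1,y_2>0$, put $x_i=H^{-1}(y_i)$, $x=H^{-1}(\frac{y_1+y_2}2)$ and $p=e^{-y_1-y_2}$. The errors $\min\{N_1-x_1,N_2-x_2\}$ and $M_2-x$ are each nonnegative with probability $p$. Their densities at zero are $p(h(x_1)+h(x_2))$ and $2ph(x)$. By (iii) and Lemma \ref{lem:narrow}, $h(x_1)+h(x_2)\le2h(x)$. So the continuous function $\chi=h\circ H^{-1}$ is concave. The right derivative of $\log h$ equals the right derivative of $\chi$ evaluated at $H$, and this is nonincreasing.
\end{proof}

\subsection{Proof of Theorem \ref{thm:compare}}

\begin{proof}
Assume (i). Let $p^*=\inf\{p:W_Y(p)>W_X(p)\}$, with $p^*=1$ if the set is empty. Then $W_X\ge W_Y$ below $p^*$. Lemma \ref{lem:compare}(a) with $P\equiv1$ gives $W_X\le W_Y$ above $p^*$.

Conversely, suppose that the continuously differentiable function $\gamma=Q_X-Q_Y$ is not single-peaked. Then $\gamma'(u)<0<\gamma'(u')$ for some $u<u'$. The density of $X$ at its $u$-quantile is $1/Q_X'(u)$, and likewise for $Y$. By Lemma \ref{lem:narrow}, for a uniform $V$ with a sufficiently short support, $Y$ is strictly better at the capacity $1-u'$ and $X$ is strictly better at the larger capacity $1-u$. So (ii) fails.
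\end{proof}

\subsection{Proof of Theorem \ref{thm:U}}

\begin{proof}
We use twice the fact that pointwise limits of single-peaked functions are single-peaked.

\emph{Regularity implies (i).} Lemma \ref{lem:ratio}, with $a=\one_{(-\infty,0)}$ and $b=\delta^{-1}\one_{(0,\delta)}$, shows that $\delta H(x)/(H(x+\delta)-H(x))$ is single-peaked on $(\lN,\uN-\delta)$. As $\delta\to0$ this function tends to $\varphi$.

\emph{(i) is equivalent to (iii).} Let $\psi:\R\to(\lN,\uN)$ be the inverse of $\log H$. Then $\psi'=\varphi\circ\psi$, so (i) says that $\psi'$ is single-peaked. With $z=\log(-\log(1-u))$,
\[
Q_{M_j}(u)-Q_{M_k}(u)=\int_{z-\log k}^{z-\log j}\psi'(y)\,dy .
\]
Assume (i). The derivative of the right side in $z$ is nonnegative while the interval of integration lies to the left of the peak of $\psi'$, nonincreasing while it contains the peak, and nonpositive afterwards. So the difference is single-peaked, and Theorem \ref{thm:compare} gives (iii). Conversely, (iii) and Theorem \ref{thm:compare} imply that the moving average of $\psi'$ with window $\log(1+1/j)$ is single-peaked for every $j$. Letting $j\to\infty$ gives (i).

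\emph{(ii) implies (i).} The $(1-p)$-quantile $x_k$ of $M_k$ satisfies $H(x_k)=\log(1/p)/k$. The density of $M_k$ there is $kph(x_k)=p\log(1/p)/\varphi(x_k)$. If (i) fails, there are $x<x'<x''$ with $\varphi(x')<\min\{\varphi(x),\varphi(x'')\}$. As $p\to0$, the points $x_k$ become dense in the support. So for small $p$ there are $j<k<l$ with $\varphi(x_k)<\min\{\varphi(x_j),\varphi(x_l)\}$. By Lemma \ref{lem:narrow}, some uniform $V$ has $W_k(p)>\max\{W_j(p),W_l(p)\}$, and (ii) fails.

\emph{(i) implies (ii) and the final assertions.} Treat $k\ge1$ as a real number, and let $t=t(k,p)$ solve $\int f(v)G(t-v)^kdv=p$. This threshold is nonincreasing in $k$ and in $p$. Let $w(v)$ be either $v$ or $\one\{v>c\}$, and put
\[
B(t,k)=\int w(v)f(v)G(t-v)^kdv,\qquad \pi(x)=f(t-x)h(x)e^{-kH(x)}\quad\text{on }(\lN,\uN).
\]
The accepted mass has partial derivatives $-k\int\pi$ in $t$ and $-\int\varphi\pi$ in $k$. The function $B$ has partial derivatives $-k\int w(t-x)\pi$ and $-\int w(t-x)\varphi\pi$. These are finite and continuous, since $f$ and $wf$ are bounded and integrable, $he^{-kH}\le g$, and $He^{-kH}\le1$. Therefore
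\begin{equation}\label{eq:dk}
\frac{d}{dk}B(t(k,p),k)=\frac1{\int\pi}\iint\big(\varphi(z)-\varphi(y)\big)\big[w(t-y)-w(t-z)\big]_+\pi(y)\pi(z)\,dy\,dz .
\end{equation}
The term in square brackets equals $(z-y)_+$ for the first choice of $w$, and $\one\{y<t-c\le z\}$ for the second.

Take $(k,p,c)\le(k',p',c')$ coordinatewise. Give the first triple the index $1$ and the second the index $0$. Then $t$, $t-c$ and $-k$ are all nondecreasing in the index. Hence the term in square brackets, $\pi(y)$ and $\pi(z)$ are each log-supermodular in $y$, $z$ and the index. By Lemma \ref{lem:kernel}(a), if \eqref{eq:dk} is positive at $(k,p,c)$, then it is nonnegative at $(k',p',c')$.

Let $k^*(p,c)$ be the infimum of those $k\ge1$ for which \eqref{eq:dk} is positive at $(k,\tilde p,\tilde c)$ for some $\tilde p\le p$ and $\tilde c\le c$, with $\inf\emptyset=\infty$. This function is nonincreasing in $p$ and $c$. At $(p,c)$, the derivative is nonpositive for $k<k^*(p,c)$ and nonnegative for $k>k^*(p,c)$. For $w=\one\{v>c\}$ we have $B/p=\Pr(V_{k,p}>c)$. For $w(v)=v$ we have $B/p=W_k(p)$, and $c$ plays no role. Restricting $k$ to the integers completes the proof.
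\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}}

\begin{proof}
(a) Fix $p$, and let $\Pr(V\ge v_p)=p$. Let $\xi$ be a mean-zero noise with $|\xi|=O(\eps)$, let $t$ be its threshold, and put $\delta=t-v_p-\xi$. Feasibility reads $\E\int_0^\delta f(v_p+x)\,dx=0$, which gives $t-v_p=O(\eps^2)$. The loss of total value relative to the first best is then
\[
\E\int_0^\delta xf(v_p+x)\,dx=\tfrac12f(v_p)\,\E\xi^2-\tfrac13f'(v_p)\,\E\xi^3+o(\eps^3).
\]
Let $Z$ have the concave quantile function $\frac13-(1-u)^2$. It has mean zero, variance $\sigma^2>0$, and third moment $-\mu$, where $\mu=16/945$. For $\kappa\in\R$ and small $\eps$, put $X=\eps Z$ and $Y=-\eps(1+\kappa\eps)Z$. Then $Q_X-Q_Y$ is concave, hence single-peaked, and
\[
p\,\big(W_X(p)-W_Y(p)\big)=\eps^3f(v_p)\Big(\kappa\sigma^2-\frac{2\mu}3\,\frac{f'(v_p)}{f(v_p)}\Big)+o(\eps^3).
\]
Since $f$ is not log-concave, there are $p<p'$ such that $f'/f$ is larger at $v_p$ than at $v_{p'}$. Choose $\kappa$ so that $3\kappa\sigma^2/(2\mu)$ lies strictly between these two numbers, and take $\eps$ small.

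(b) For a bounded noise, $Q_{M_1}-Q_{M_2}$ is positive on $(0,1)$ and tends to zero at both ends. So its derivative takes both signs. By Lemma \ref{lem:narrow}, there are a uniform $V_0$ and capacities $q,q'$ at which $W_2-W_1$ has opposite strict signs.

Let $V$ be an equal mixture of $n$ translates of $V_0$, whose supports are more than $\uN-\lN$ apart. At the capacity $(i+q)/n$, where $0\le i<n$, both processes accept the top $i$ components entirely, a fraction $q$ of the next one, and nothing else. So $W_2-W_1$ has the same sign there as it has for $V_0$ at $q$. The same holds for $q'$. The sign thus alternates along $2n$ capacities. The thresholds at these capacities are unique, so the strict signs persist when $V$ is mixed with a small multiple of the uniform distribution on the convex hull of its support.
\end{proof}

\end{document}
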